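\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\newtheorem*{DDD}{Theorem D}
\newtheorem*{EEE}{Theorem E}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\Om{\Omega}
\newcommand\na{\nabla}
\newcommand\e{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Regularity at contact points]{Regularity of a free boundary at contact points in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
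\thanks{$2020$ {\it Mathematics Subject Classification.\/} Primary 35R35.
{\it Key words and phrases.\/} Bernoulli problem, boundary regularity, global solutions, moving planes}

\begin{document}

\begin{abstract}
We study nonnegative minimizers of
$$J(u)=\int_D|\nabla u|^2+\chi_{\{u>0\}}$$
in a $C^1$ domain $D\subset\R^n$. The Dirichlet data are $h^+$, where $h\in C^1$ vanishes transversally on $\partial D$. We prove in every dimension that the free boundary has no singular points near $\partial D$, and that $\{u>0\}$ is a Lipschitz domain near the zeros of $h$. This is the counterpart of the boundary regularity theorem of Hardt and Simon. For $n\geq3$ the free boundary need not be $C^1$ up to $\partial D$. The proof rests on a complete classification of the minimizers in a half space with data $\alpha x_2^+$, with no homogeneity or growth assumption. Our main tool is a Hopf lemma that allows moving planes to be used for singular minimizers.
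\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the nonnegative minimizers of
$$J(u,D)=\int_D|\nabla u|^2+\chi_{\{u>0\}},\qquad D\subset\R^n,\quad n\geq2,$$
with prescribed Lipschitz values on $\partial D$. The interior theory began with \cite{AC}. The free boundary is analytic outside a closed singular set of small dimension \cite{KN,W}. This set is empty for $n\leq6$ by the recent preprint \cite{O}, and it can be nonempty for $n\geq7$ \cite{DJ}. See \cite{FR,V} for surveys.

Less is known near $\partial D$. The regularity of $u$ itself is studied in \cite{Gu,FG}. Where the data vanish to more than first order, the free boundary is tangent to $\partial D$ \cite{KKS}. Where they vanish identically, it is of class $C^{1,1/2}$ \cite{CS}.

The generic way for the free boundary to reach $\partial D$ from the support of the data is different. The data are then $h^+$, with $h$ vanishing transversally, and the free boundary has a prescribed edge, as in the Plateau problem. This happens at the water line of a dam \cite{AG}. Karakhanyan and Shahgholian \cite{KS} studied the model data $\alpha x_2^+$ on $\{x_1=0\}$. They showed that there are two \emph{homogeneous} minimizers with $u\leq C(x_1+|x_2|)$, both with a planar free boundary. They deduced that the free boundary is tangent to one of these planes at a contact point, and they found a non-homogeneous global solution. Tangency at a point says little about the free boundary nearby. It does not prevent singular points, or further sheets, from accumulating at the edge.

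Our aim is a full regularity theorem. Roughly speaking, we show that near the edge the free boundary is an analytic piece of a single Lipschitz graph, whatever the dimension. For area minimizing hypersurfaces the absence of singularities near the boundary is the theorem of Hardt and Simon \cite{HS}. We obtain our result from a Bernstein theorem: \emph{every} minimizer in $\{x_1>0\}$ with data $\alpha x_2^+$ depends only on $x_1$ and $x_2$. For $0<\alpha<1$ there are exactly four of them up to dilation. We treat the one-phase problem only.

The Bernstein theorem is proved by the reflection method of Alexandrov and Serrin \cite{Se}. Reflections were applied to minimizers of $J$ in \cite{GS}, where the reflected regions are bounded. Ours are unbounded, and the moving plane might run into a singular point. We show that this cannot happen. Hopf lemmas without smoothness are known for varifolds and for mean curvature flow \cite{HHW,CHHW}. The proof given here is different. It uses Jacobi fields on tangent cones, as in the strong maximum principles of \cite{Si,ESV}.

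\subsection{Plan of the paper}
Section 2 explains the main difficulty informally, and Section 3 states the results. Section 4 collects known facts and proves a compactness lemma. The Hopf lemma is proved in Section 5, the Bernstein theorem in Section 6, and the regularity theorem in Section 7. Section 8 lists the planar solutions. Section 9 contains an example showing that the Lipschitz regularity is optimal.

\subsection{Notations}
\begin{tabbing}
$\Om(u),\ \Gamma(u)$ \hspace{1.2cm}\= the set $\{u>0\}\cap D$ and the free boundary $\partial\Om(u)\cap D$,\\
$x=(x_1,x_2,y)$\> a point of $\R^n$, with $y\in\R^{n-2}$,\\
$\R^n_+,\ \Pi,\ \Pi_0$\> the sets $\{x_1>0\}$, $\{x_1=0\}$, $\{x_1=x_2=0\}$,\\
$B_r^+(z),\ \Sp$\> the half ball $B_r(z)\cap\R^n_+$ and the unit sphere,\\
$c,\ C$\> positive constants, which may change from line to line.
\end{tabbing}

\subsection{Problem set-up}
\begin{defn}
A function $u\geq0$ is a \textbf{minimizer} in an open set $D$ if it is continuous in $\overline D$ and, for every $R$, we have $u\in H^1(D\cap B_R)$ and
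$$J(u,D\cap B_R)\leq J(v,D\cap B_R)\qquad\text{whenever } v-u\in H^1_0(D\cap B_R).$$
\end{defn}
For Lipschitz domains and data the continuity is automatic, see \cite{FG}.

\subsection{Blow-up limits and global solutions}
A \emph{blow-up} of $u$ at $z\in\Gamma(u)$ is a limit of $u(z+r_kx)/r_k$ with $r_k\to0$. The point $z$ is \emph{regular} if some blow-up is a half-plane solution $(x\cdot e)^+$, $|e|=1$. Otherwise it is \emph{singular}. A \emph{cone} is a nonzero minimizer in $\R^n$ which is homogeneous of degree one.

\begin{defn}
For $\alpha\geq0$, the class $\G_\alpha$ of \textbf{global solutions} consists of all minimizers in $\R^n_+$ which equal $\alpha x_2^+$ on $\Pi$.
\end{defn}
This class is invariant under the dilations $u(rx)/r$ and under translations along $\Pi_0$. For $0<\alpha\leq1$ it contains the two solutions of \cite{KS},
$$v_S=\alpha(x_2-\gamma x_1)^+,\qquad v_L=\alpha(x_2+\gamma x_1)^+,\qquad\gamma=\sqrt{\alpha^{-2}-1}.$$
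Let $e_S=\alpha(e_2-\gamma e_1)$, which is a unit vector, and put $e_S=e_2$ if $\alpha>1$. We shall use the connected set of directions
$$\K=\{\nu\in\Sp:\ \nu_1<0,\ \nu\cdot e_S<0\}.$$
Note that $\nu_2<0$ on $\K$, and that $\pm e_j\in\overline\K$ for $j\geq3$.

\section{Wet Points: A Heuristic Discussion}

Let $u=\alpha x_2^+$ on $\Pi$, with $\alpha>0$. Call $\xi\in\Pi_0$ \emph{wet} if $u>0$ in some $B^+_r(\xi)$. Then $u$ is harmonic near $\xi$. With $z=x_2+ix_1$, it differs from $\alpha x_2-\frac\alpha\pi\Im(z\log z)$ by a smooth function vanishing on $\Pi$. Hence
\begin{equation}\label{log}
u=\frac\alpha\pi\,x_1\log\frac1{|z|}+O(|z|)\qquad\text{near }\xi.
\end{equation}
Near a wet point the free boundary has left the edge and lands further out, in $\{x_2<0\}$.

For $n\geq3$ wet points can accumulate at a point which is not wet. The bound $u\leq C(x_1+|x_2|)$ then fails in every neighborhood of that point. So a regularity theory has to deal with global solutions that do not satisfy this bound. Among these there is no largest solution to compare with.

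For minimal surfaces one can rotate a half hyperplane about the edge. Here the corresponding functions $\alpha(x_2+tx_1)^+$ are solutions for only two values of $t$. We rotate a mirror about $\Pi_0$ instead, and compare $u$ with its own reflection. The mirror starts from the half of $\Pi$ where $u=0$. Once its normal lies in $\K$, we move it off the edge and then tilt it toward the $y$ directions.

\section{Main Results}

The first theorem says that a mirror across which a minimizer is strictly ordered contains no singular points.

\begin{AAA}
Let $u$ be a minimizer in $B_1$ with $0\in\overline{\Om(u)}$. Let $\sigma$ be the reflection in $\{x\cdot\nu=0\}$. Suppose that
$$u\leq u\circ\sigma\ \text{ in }\{x\cdot\nu>0\},\qquad u<u\circ\sigma\ \text{ in }\{x\cdot\nu>0\}\cap\Om(u).$$
Then the origin either lies in $\Om(u)$ or is a regular point, and $\partial_\nu u(0)<0$.
\end{AAA}

At regular points, derivatives are taken from within $\Om(u)$. Next comes the Bernstein theorem.

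\begin{BBB}
Let $n\geq2$, $\alpha>0$ and $u\in\G_\alpha$. Then $\alpha\leq1$, and $u$ depends only on $x_1$ and $x_2$. All points of $\Gamma(u)$ are regular, and $\partial_\nu u<0$ on $\Om(u)\cup\Gamma(u)$ for every $\nu\in\K$.
\end{BBB}

Our main result follows from Theorem B. It requires no bound on the size or the growth of $u$.

\begin{CCC}
Let $D\subset\R^n$ be a $C^1$ domain with inner normal $e_1$ at $0\in\partial D$. Let $h\in C^1(\R^n)$ vanish at $0$ and have tangential gradient $\alpha e_2$ there, with $\alpha>0$. Let $E\subset\K$ be compact. There are $r_0,C>0$, depending only on $D$, $h$ and $E$, such that every minimizer in $D\cap B_1$ with $u=h^+$ on $\partial D\cap B_1$ has the following properties.
\begin{itemize}
\item[$\bf1^\circ$] $\Gamma(u)\cap B_{r_0}$ is an analytic hypersurface. Its curvatures at $x$ are bounded by $C/\dist(x,\partial D)$.
\item[$\bf2^\circ$] $\partial_\nu u<0$ on $\Gamma(u)\cap B_{r_0}$ for all $\nu\in E$. Near the origin $\Om(u)$ is the region above a Lipschitz graph.
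\end{itemize}
Moreover, let $D$ be a bounded $C^1$ domain, and let $0$ be a regular value of $h|_{\partial D}$. Then there is $\delta=\delta(D,h)>0$ such that no minimizer in $D$ with data $h^+$ has a singular point within distance $\delta$ of $\partial D$.
\end{CCC}

The global solutions can be listed.

\begin{DDD}
Let $0<\alpha<1$. Then $\G_\alpha$ consists of $v_S$, $v_L$ and the dilates of two non-homogeneous solutions $U_-$ and $U_+$. Both are asymptotic to $v_L$ at infinity. The solution $U_-$ is Lipschitz, and its blow-up at the origin is $v_S$. For $U_+$ the points of $\Pi_0$ are wet.
\end{DDD}

Finally, the Lipschitz graph in Theorem C need not be $C^1$. Here the analogy with \cite{HS} ends.

\begin{EEE}
Let $n\geq3$ and $0<\alpha<1$. There is a minimizer in $B_1^+$, equal to $\alpha x_2^+$ on $\Pi$, such that $0\in\overline{\Gamma(u)}$ and the normal of $\Gamma(u)$ has no limit at $0$.
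\end{EEE}

\begin{remark}
Theorem C fails for general Lipschitz data. If $U$ is the singular cone of \cite{DJ}, then $U(x_2,\dots,x_8)$ is a minimizer in $\R^8_+$ whose singular set reaches $\Pi$. We do not know whether transversality can be dropped in $\bf1^\circ$.
\end{remark}

\section{Technicalities}

\subsection{Known facts}
Items $\bf1^\circ$ to $\bf4^\circ$ below go back to \cite{AC,KN,W}; see also \cite{V}.

\begin{prop}\label{known}
Let $u$ be a minimizer in $D$.
\begin{itemize}
\item[$\bf1^\circ$] $u$ is subharmonic and locally Lipschitz in $D$, and harmonic in $\Om(u)$. If $B_{2r}(x)\subset D$, then $\sup_{B_r(x)}u\leq C(\inf_{B_r(x)}u+r)$.
\item[$\bf2^\circ$] If $x\in\overline{\Om(u)}$ and $u=0$ on the possibly empty set $\partial D\cap B_r(x)$, then $\sup_{B_r(x)}u\geq cr$.
\item[$\bf3^\circ$] Near a regular point $\Gamma(u)$ is analytic, $u$ is smooth up to $\Gamma(u)$, and $|\na u|=1$ on $\Gamma(u)$. The singular set is closed and has dimension at most $n-3$.
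\item[$\bf4^\circ$] A locally bounded sequence of minimizers subconverges locally uniformly in $D$ to a function which minimizes $J$ on compact subsets. The free boundaries converge, and the convergence is smooth near regular points of the limit. Blow-ups are cones.
\item[$\bf5^\circ$] {\rm(\cite{ESV})} If $w\geq u$ is a minimizer in $D$ and $w>u$ in $\Om(u)$, then $w>0$ on $\Gamma(u)$.
\item[$\bf6^\circ$] {\rm(\cite{CS})} Let $D=\R^n_+$ and $z\in\Pi\cap\overline{\Om(u)}$, and let $u=0$ on $\Pi$ near $z$. Then near $z$ the set $\Om(u)$ is a $C^{1,1/2}$ domain, and $u$ is $C^1$ up to its boundary. Moreover $\na u(z)=ae_1$ with $a\geq1$.
\end{itemize}
\end{prop}

The usual proof of $\bf2^\circ$ uses only competitors below $u$, so it allows zero data. In \cite{ESV} the hypothesis of $\bf5^\circ$ is that the regular parts of the free boundaries are disjoint. This follows from ours by Hopf's lemma.

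If $U$ is a cone, each component of $\Om(U)\cap\Sp$ has first Dirichlet eigenvalue $n-1$. By the Faber--Krahn inequality it covers at least half of $\Sp$. Since $|x_1|$ is not a minimizer, $\Om(U)$ is connected. Moreover, $U$ is a half-plane solution if $\Om(U)\cap\Sp$ has half the measure of $\Sp$, or is a spherical cap, or contains a hemisphere. In particular, for any vector $q\neq0$,
\begin{equation}\label{touch}
\text{if a cone satisfies } U\geq(q\cdot x)^+,\text{ then } |q|\leq1\text{ and }U=(q\cdot x)^+/|q|.
\end{equation}

\subsection{Positivity and compactness}

\begin{lemma}\label{pos}
There is $K_0=K_0(n)$ with the following property. If a minimizer in $D$ satisfies $u\geq K_0r$ on $\overline D\cap\overline{B_r(p)}$ and on $\partial D\cap B_{4r}(p)$, then $u>0$ in $D\cap B_{4r}(p)$.
\end{lemma}

\begin{proof}
Otherwise let $x$ be a zero of $u$ nearest to $p$. Then $x\in D$ and $s=|x-p|\in(r,4r)$. In $D\cap B_s(p)\setminus B_r(p)$, the function $u$ lies above the radial harmonic function equal to $K_0r$ on $\partial B_r(p)$ and to $0$ on $\partial B_s(p)$. For large $K_0$ the slope of this function at $x$ exceeds $1$, contrary to \eqref{touch}.
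\end{proof}

We use the lemma in two ways.
\begin{itemize}
\item[(P1)] Let $D$ be a Lipschitz domain, and let the data $f$ be Lipschitz. Then $u>0$ in $D\cap B_{cf(z)}(z)$ for $z\in\partial D$, as long as this radius is below the scale on which $\partial D$ is a graph. To see this, take for $B_r(p)$ an exterior ball near $z$, with $r$ a small multiple of $f(z)$.
\item[(P2)] There is $K_1=K_1(n)$ such that a minimizer in $B^+_{4r}(z)$, $z\in\Pi$, with $u(z+re_1)\geq K_1r$ is positive in $B_r^+(z)$. Indeed, by Proposition \ref{known} $\bf1^\circ$ the lemma applies to every ball $B_{r/4}(z'+re_1)$ with $z'\in\Pi\cap B_r(z)$.
\end{itemize}

\begin{lemma}\label{comp}
Let $R_k\to\infty$ and $D_k=B_{R_k}\cap\{x_1>\varphi_k(x_2,y)\}$, where $\varphi_k\to0$ in $C^1_{\rm loc}$. Let $f_k$ be uniformly Lipschitz functions converging locally uniformly to $f$. Let $u_k$ be minimizers in $D_k$ with $u_k=f_k$ on the graph of $\varphi_k$.
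\begin{itemize}
\item[$\bf1^\circ$] If $u_k(e_1)$ is bounded, then so is $\|u_k\|_{H^1(D_k\cap B_R)}$ for each $R$. A subsequence converges to a minimizer in $\R^n_+$ with data $f$.
\item[$\bf2^\circ$] If $u_k(e_1)\to\infty$, then $u_k/u_k(e_1)\to x_1$ in $C^1_{\rm loc}(\R^n_+)$.
\end{itemize}
In both cases the convergence is uniform on bounded sets, up to the boundary.
\end{lemma}

\begin{proof}
Put $m_k=1+u_k(e_1)$. By Proposition \ref{known} $\bf1^\circ$ and a chain of balls, $u_k\leq C_Rm_k\dist(\cdot,\partial D_k)^{-N}$ in $B_{2R}$, with $N=N(n)$. The function $(u_k-\sup_{B_{2R}}f_k)^+$, extended by zero, is subharmonic in $B_{2R}$. Its supremum in $B_R$ is therefore controlled by its $L^{1/(2N)}$ norm in $B_{2R}$. Hence $u_k\leq C_Rm_k$ in $B_R$. By subharmonicity, at boundary points $z$ we get
$$u_k(x)\leq f_k(z)+C_Rm_k|x-z|^{1/2}.$$

In case $\bf1^\circ$ this gives equicontinuity at the boundary points where $f=0$. Near the other boundary points $u_k$ is harmonic by (P1), so we have equicontinuity there too. Comparison with $u_k+\frac12\eta^2(f_k-u_k)$, where $\eta$ is a cut-off, gives the $H^1$ bound. The limit $u$ minimizes $J$ on compact subsets of $\R^n_+$. If $v-u\in H^1_0(B_R^+)$, we cut off $v-u$ in $\{x_1<\e\}$. By Hardy's inequality this changes $J(v)$ by $o(1)$. So $u$ is a minimizer in $\R^n_+$.

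In case $\bf2^\circ$ we have $u_k\to\infty$ on compact subsets. Every limit of $u_k/u_k(e_1)$ is then a positive harmonic function vanishing on $\Pi$, so it equals $x_1$.
\end{proof}

\subsection{First properties of global solutions}

\begin{lemma}\label{zero}
Every nonzero $u\in\G_0$ has the form $a(x_1-t)^+$ with $a>0$ and $t\geq0$.
\end{lemma}

\begin{proof}
This is clear if $\Gamma(u)=\emptyset$. Let $z\in\Gamma(u)$. By (P2) and Lemma \ref{comp}, $u$ grows at most linearly, and $J(u,B_r^+)\leq Cr^n$ for large $r$. Extend $u$ by zero and consider Weiss' energy
$$W(r)=r^{-n}J(u,B_r(z))-r^{-n-1}\int_{\partial B_r(z)}u^2,$$
which is bounded. The homogeneous extension of $u|_{\partial B_r(z)}$ about $z$ vanishes in $\{x_1\leq0\}$, so it is a competitor. The proof of the monotonicity formula \cite{W} therefore applies. With $Z=(x-z)\cdot\na u-u$ we have, for almost every $r$,
$$W'(r)\geq r^{-n-2}\int_{\partial B_r(z)}Z^2,\qquad W(r)=\frac{|\Om(u)\cap B_r(z)|}{r^n}+r^{-n-1}\int_{\partial B_r(z)}uZ.$$
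By the first relation, the last term tends to zero along a sequence $r\to\infty$. Thus $W(\infty)\leq|B_1|/2$. On the other hand $W(0^+)=|\Om(U)\cap B_1|\geq|B_1|/2$, where $U$ is a blow-up at $z$. So $W$ is constant and $u$ is a half-plane solution centered at $z$. Its support lies in $\{x_1\geq0\}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
Let $\alpha>0$ and $u\in\G_\alpha$. Then $\alpha\leq1$, $u\geq v_S$, and $\Om(u)$ is connected.
\end{lemma}

\begin{proof}
Put $\tau_u=(u-\alpha x_2)/x_1$. Let $t$ be the infimum of $\tau_u(x)$ over all $u\in\G_\alpha$ and $x\in\R^n_+$. By invariance it suffices to take $x\in\Sp$ with $y=0$. By (P1), every $u$ is harmonic in a fixed half ball $B^+_{2\rho}(e_2)$. There $u-\alpha x_2$ is bounded below and vanishes on $\Pi$, so $\tau_u\geq-C$ near $e_2$. Elsewhere we use $\tau_u\geq-\alpha x_2/x_1$. Hence $t$ is finite.

Take a minimizing sequence $(u_k,x^k)$ with $x^k\to\bar x$. The last inequality shows that $\bar x\neq-e_2$. If $\bar x=e_2$, the boundary Harnack inequality for $u_k-\alpha x_2-tx_1\geq0$ allows us to replace $x^k$ by $e_2+\rho e_1$. So we may assume $\bar x\in\R^n_+$.

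Then $u_k$ subconverges to some $u\in\G_\alpha$ with $u\geq\ell^+$ and $u(\bar x)=\ell(\bar x)$, where $\ell=\alpha x_2+tx_1$. If $\ell(\bar x)>0$, the strong maximum principle gives $u=\ell$ in $\{\ell>0\}$. In any case $u$ vanishes at a point of $\{\ell=0\}\cap\R^n_+$. By \eqref{touch}, $\alpha^2+t^2\leq1$. This proves the first two claims.

Suppose that $\Om(u)$ has a component $\omega$ disjoint from $\Om(v_S)$, and let $u'=u\chi_\omega$. If $v\geq0$ is a competitor for $u'$, then $\max(v,u-u')$ is a competitor for $u$, with energy at most $J(v)+J(u-u')$. Hence $u'\in\G_0$. By Lemma \ref{zero}, $\omega$ is a half space $\{x_1>t'\}$. This meets $\Om(v_S)$, a contradiction.
\end{proof}

\section{Proof of Theorem A}

Write $w=u\circ\sigma$, and call a function \emph{symmetric} if it is invariant under $\sigma$. If $0\in\Om(u)$, the theorem is Hopf's lemma for $w-u$. So let $0\in\Gamma(u)$. We show that some blow-up at $0$ is not symmetric, and that such a blow-up is a half-plane solution.

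\subsection{Symmetric cones}
Let $U$ be a cone. On the regular part of $\Gamma(U)$ put $N=\na U$ and $H=-\partial_{NN}U$. A \emph{Jacobi field} is a harmonic function $\phi$ in $\Om(U)$ with $\partial_N\phi+H\phi=0$ on that part. The derivatives of $U$ along translations and rotations are Jacobi fields.

If $U$ is symmetric, then $\Om^\nu=\Om(U)\cap\{x\cdot\nu>0\}$ is connected, because $\Om(U)$ is. A \emph{test function} is a Lipschitz function on $\overline{\Om(U)}\cap\Sp$ whose support lies in $\{x\cdot\nu>0\}$ and avoids the singular set. Put
$$Q(\psi)=\int_{\Om(U)\cap\Sp}\big(|\na_\Sp\psi|^2-(n-1)\psi^2\big)-\int_{\Gamma(U)\cap\Sp}H\psi^2.$$

\begin{lemma}\label{test}
If a symmetric cone $U$ is not a half-plane solution, then $Q(\psi)<0$ for some test function $\psi$.
\end{lemma}

\begin{proof}
Here $n\geq3$. For $e\perp\nu$ consider the Jacobi field
$$\zeta_e=(x\cdot\nu)\partial_eU-(x\cdot e)\partial_\nu U.$$
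It is homogeneous of degree one, bounded on $\Sp$, and odd under $\sigma$.

Suppose that no $\zeta_e$ changes sign in $\Om^\nu$, and fix $p\in\Om^\nu$. The linear form $e\mapsto\zeta_e(p)$ vanishes on a subspace $V\subset\nu^\perp$ of dimension $n-2$. By the strong maximum principle $\zeta_e\equiv0$ for $e\in V$. The corresponding rotations generate $SO(V\oplus\R\nu)$. Hence $U=G(x\cdot e_0)$ on $\Sp$, where $e_0$ is a unit vector orthogonal to $V$ and $\nu$. Since $\zeta_{e_0}=(x\cdot\nu)G'$ does not change sign in $\Om^\nu$, the function $G$ is monotone. Then $\Om(U)\cap\Sp$ is a cap and $U$ is a half-plane solution, which we have excluded.

So some $\zeta_e$ changes sign in $\Om^\nu$. Let $\zeta=\zeta_e^+\chi_{\{x\cdot\nu>0\}}$. The singular set has zero capacity in $\Sp$. Choose cut-offs $\eta_j$ which vanish near it, equal $1$ outside shrinking neighborhoods of it, and satisfy $\int|\na_\Sp\eta_j|^2\to0$. Testing the equation for $\zeta_e$ with $\eta_j^2\zeta$ gives
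$$Q(\eta_j\zeta)=\int\zeta^2|\na_\Sp\eta_j|^2\to0.$$
The function $\eta_j\zeta$ is the $H^1$ limit of the test functions $(\eta_j\zeta-\e)^+$. Suppose that $Q\geq0$ on test functions. The Cauchy--Schwarz inequality for $Q$ then gives $Q(\zeta,\varphi)=0$ for all $\varphi\in C_0^\infty(\Om^\nu\cap\Sp)$. So $\zeta_e^+$ is harmonic in the connected set $\Om^\nu$. This is impossible, since $\zeta_e$ changes sign there.
\end{proof}

\begin{lemma}\label{nonsym}
Under the hypotheses of Theorem A, with $0\in\Gamma(u)$, some blow-up at $0$ is not symmetric.
\end{lemma}

\begin{proof}
Suppose that all blow-ups are symmetric.

\smallskip
{\bf Case 1:} The origin is regular. Then $N=\na u(0)$ is orthogonal to $\nu$. Differentiating $|\na u|^2=1$ along $\Gamma(u)$ gives $\partial_\nu\partial_Nu(0)=0$. So $w-u$ and its first two derivatives in the direction $N+\nu$ vanish at $0$. But $w-u$ is positive and harmonic in $\Om(u)\cap\{x\cdot\nu>0\}$, and smooth up to the right-angled corner at $0$. This contradicts Serrin's corner lemma \cite{Se}.

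\smallskip
{\bf Case 2:} The origin is singular. By nondegeneracy and the Lipschitz bound there is $\rho>0$ such that every symmetric cone $U$ has a point $\theta\in\Sp$ with $U(\theta)\geq2\rho$ and $\theta\cdot\nu\geq2\rho$. For small $r$ we may therefore define
$$m(r)=r^{-1}\max\{(w-u)(x):\ |x|=r,\ u(x)\geq\rho r,\ x\cdot\nu\geq\rho r\}>0.$$
Since the blow-ups are symmetric, $m(r)\to0$. Choose $r_k\to0$ such that $m(r)\leq2m(r_k)$ for all $r\leq r_k$. We may assume that $u(r_kx)/r_k$ converges to a symmetric cone $U$, which is not a half-plane solution. Put
$$\phi_k(x)=\frac{(w-u)(r_kx)}{r_km(r_k)}.$$
Each $\phi_k$ takes the value $1$ in a fixed compact subset of $\Om^\nu$. By Harnack's inequality a subsequence converges to a positive harmonic function $\phi$ in $\Om^\nu$. By the choice of $r_k$,
\begin{equation}\label{decay}
\phi(s\theta)\leq2s\qquad\text{for }0<s\leq1.
\end{equation}

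Near a regular point of $\Gamma(U)\cap\{x\cdot\nu>0\}$ the rescalings of both $u$ and $w$ converge smoothly to $U$. After the partial hodograph transform, their difference has one sign and solves a linear oblique derivative problem with uniformly smooth coefficients. The Harnack and Schauder estimates for that problem show that $\phi$ is smooth and positive up to the regular part of $\Gamma(U)\cap\{x\cdot\nu>0\}$, and that $\partial_N\phi+H\phi=0$ there. This linearization is the one used in \cite{DJS,ESV}.

Let $\psi$ be given by Lemma \ref{test}, with $\int\psi^2=1$. For $\omega\in\Sp$ put $\ell(t,\omega)=\log\phi(e^t\omega)$, and let $g(t)=\int\psi^2\ell\,d\omega$. Then
$$\ell_{tt}+\ell_t^2+(n-2)\ell_t+\Delta_\Sp\ell+|\na_\Sp\ell|^2=0,$$
and $\partial_N\ell=-H$ on the free boundary. We multiply by $\psi^2$, integrate by parts, and use $(g')^2\leq\int\psi^2\ell_t^2$. This gives
\begin{align*}
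g''+(g')^2+(n-2)g'&\leq\int\big(2\psi\na_\Sp\psi\cdot\na_\Sp\ell-\psi^2|\na_\Sp\ell|^2\big)-\int_{\Gamma(U)\cap\Sp}H\psi^2\\
&\leq n-1+Q(\psi).
\end{align*}
Choose $\kappa\in(0,1)$ with $\kappa^2+(n-2)\kappa>n-1+Q(\psi)$. If $g'(t_0)\geq\kappa$, then $g'\geq\kappa$ and $g''\leq-c(g')^2$ for $t\leq t_0$. So $g'$ blows up at a finite $t<t_0$, although $g$ is smooth on $\R$. Hence $g'<\kappa$, and $g(t)\geq g(0)+\kappa t$ for $t\leq0$.

On the other hand, \eqref{decay} and Harnack's inequality on the dilates of $\operatorname{supp}\psi$ give $g(t)\leq t+C$ for $t\leq0$. Letting $t\to-\infty$ we reach a contradiction.
\end{proof}

\subsection{Ordered cones}

\begin{lemma}\label{ordered}
Let $U$ be a cone with $U\leq U\circ\sigma$ in $\{x\cdot\nu>0\}$. If $U$ is not symmetric, then $U=(x\cdot e)^+$ with $e\cdot\nu<0$.
\end{lemma}

\begin{proof}
It suffices to show that $U$ is a half-plane solution. We use induction on $n$; for $n=2$ there are no other cones.

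For $\mu\in\Sp$ let $\sigma_\mu$ be the reflection in $\mu^\perp$. Let $\mathcal N$ be the set of $\mu$ such that $U\leq U\circ\sigma_\mu$ in $\{x\cdot\mu>0\}$ and $U\not\equiv U\circ\sigma_\mu$. Fix $\mu\in\mathcal N$. If $U=U\circ\sigma_\mu$ at a point of $\Om(U)\cap\{x\cdot\mu>0\}$, then equality holds nearby. By analytic continuation it holds in all of $\Om(U)$, and hence everywhere. This is excluded, so Proposition \ref{known} $\bf5^\circ$ gives
\begin{equation}\label{strictcone}
U<U\circ\sigma_\mu\qquad\text{on }\overline{\Om(U)}\cap\{x\cdot\mu>0\}.
\end{equation}

Next let $x\in\overline{\Om(U)}\cap\Sp$ and $x\cdot\mu=0$. We claim that $x$ is an interior or a regular point and that $\partial_\mu U(x)<0$. For $x\in\Om(U)$ this is Hopf's lemma. For $x\in\Gamma(U)$, Lemma \ref{nonsym} gives a blow-up at $x$ which is ordered and not symmetric. It is invariant in the direction $x$, so it is a cylinder over a cone in $\R^{n-1}$. The claim follows from the induction hypothesis.

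We deduce that $\mathcal N$ is open. Otherwise there are $\mu_k\to\mu$ and $x^k\in\Sp$ with $x^k\cdot\mu_k>0$ and $U(x^k)>U(\sigma_{\mu_k}x^k)$. A limit point $x$ lies in $\overline{\Om(U)}$, and $x\cdot\mu=0$ by \eqref{strictcone}. By the claim, $U$ is nonincreasing in the direction $\mu_k$ near $x$. This contradicts the choice of $x^k$.

Let $b=\int_\Sp U(x)\,x$. Then $b\cdot\mu<0$ for $\mu\in\mathcal N$, while $b\cdot\mu=0$ if $U\equiv U\circ\sigma_\mu$. So $\mathcal N$ is nonempty, open and closed in the hemisphere $\{b\cdot\mu<0\}$, and it equals this hemisphere. Given $x,x'\in\Sp$ with $b\cdot x<b\cdot x'$, the choice $\mu=(x-x')/|x-x'|$ yields $U(x)\leq U(x')$. Thus $\Om(U)\cap\Sp$ is a cap, and $U$ is a half-plane solution.
\end{proof}

Theorem A follows from Lemmas \ref{nonsym} and \ref{ordered}.\qed

\section{Proof of Theorem B}

By Lemma \ref{lower} we have $\alpha\leq1$. Adding a variable if necessary, we assume $n\geq3$.

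\subsection{Mirrors}
A \emph{mirror} is a pair $(\nu,\lambda)\in\Sp\times\R$ with $\nu_1<0$. It determines a plane $P=\{x\cdot\nu=\lambda\}$, the reflection $\sigma$ in $P$, and the region
$$\Sigma=\{x\in\R^n_+:\ x\cdot\nu>\lambda\}.$$
Since $\nu_1<0$, we have $(\sigma x)_1>x_1$ when $x\cdot\nu>\lambda$. A point $x\in\Sigma$ is \emph{bad} for $u$ if $u(x)>u(\sigma x)$. A mirror is \emph{admissible} if it is of one of two types:
\begin{itemize}
\item[(I)] $\nu=(-\cos\vartheta,-\sin\vartheta,0)$ with $0<\vartheta<\pi/2$, and $\lambda\geq0$;
\item[(II)] $\nu\in\K$ and $\lambda\in\R$.
\end{itemize}
We shall prove that admissible mirrors have no bad points. For such a mirror and $u\in\G_\alpha$,
\begin{equation}\label{wall}
u(\sigma z)>u(z)\qquad\text{if }z\in\Pi,\quad z\cdot\nu>\lambda,\quad z_2\geq0.
\end{equation}
For type (I) there are no such $z$. For type (II), Lemma \ref{lower} gives
$$u(\sigma z)\geq e_S\cdot\sigma z=\alpha z_2-2(z\cdot\nu-\lambda)\,\nu\cdot e_S>\alpha z_2.$$

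\begin{lemma}\label{strict}
Suppose that an admissible mirror has no bad points for $u\in\G_\alpha$. Let $x\in\overline{\Om(u)}$.
\begin{itemize}
\item[$\bf1^\circ$] If $x\cdot\nu>\lambda$, then $u(\sigma x)>u(x)$.
\item[$\bf2^\circ$] If $x\in P\cap\R^n_+$, then $x$ is an interior or a regular point, and $\partial_\nu u(x)<0$.
\end{itemize}
The same conclusions hold for every mirror if $u\in\G_0$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{zero}. Let $w=u\circ\sigma$ and $G=\R^n_+\cap\sigma\R^n_+$.

Suppose that $w=u$ at a point of $\Om(u)\cap\Sigma$. Then $w=u$ on a whole component $\omega$ of $\Om(u)\cap G$. A point of $\partial\omega\cap\Om(u)$ would have the form $\sigma z$, with $z\in\Pi$, $z\cdot\nu>\lambda$ and $u(z)=u(\sigma z)>0$. This is excluded by \eqref{wall}. As $\Om(u)$ is connected, we get $\Om(u)=\omega\subset G$. But $\nu_2<0$, so $e_1+Re_2\in\Om(v_S)\setminus G$ for large $R$. This contradiction shows that $w>u$ in $\Om(u)\cap\Sigma$.

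Now Theorem A gives $\bf2^\circ$, and Proposition \ref{known} $\bf5^\circ$ gives $\bf1^\circ$ for $x\in\R^n_+$. By \eqref{wall} it remains to exclude the case $x\in\Pi$, $x_2<0$, $w(x)=0$. Here $\na u(x)=ae_1$ with $a\geq1$, by Proposition \ref{known} $\bf6^\circ$. The function $w$ is a minimizer in a full neighborhood of $x$. By \eqref{touch}, $x$ is a regular point for $w$ and $\na w(x)=e_1=\na u(x)$. This contradicts Hopf's lemma for $w-u$, which is valid in $C^{1,1/2}$ domains.
\end{proof}

The next lemma says that bad points survive passage to the limit at their own scale.

\begin{lemma}\label{persist}
Let $x^k$ be bad for $u_k\in\G_\alpha$ and an admissible mirror $(\nu^k,\lambda_k)$. Suppose that $\nu^k\to\nu$ with $\nu_1<0$, and that either $\nu\in\K$ or all the mirrors are of type {\rm(I)}. Let $\xi^k$ be the projection of $x^k$ on $\Pi_0$, and put
$$r_k=\max\{x_1^k,\ x^k\cdot\nu^k-\lambda_k\}.$$
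Then the following hold along a subsequence. We have $|x^k-\xi^k|\leq Cr_k$. The functions $u_k(\xi^k+r_kx)/r_k$ converge to some $u\in\G_\alpha$. The rescaled mirrors converge to an admissible mirror, which has a bad point for $u$. If all the mirrors are of type {\rm(I)}, so is the limit.
\end{lemma}

\begin{proof}
We rescale by $r_k$ about the projection of $x^k$ on $\Pi$, and keep the notation. The data become $\alpha(x_2-c_k)^+$, where $c_k$ is the original value of $-x_2^k/r_k$. Along a subsequence $c_k\to c_\infty\in[-\infty,\infty]$, the mirrors converge, and $x^k\to\bar x\in[0,1]e_1$. By the choice of $r_k$, either $\bar x\notin P$ or $\bar x=e_1$. For mirrors of type (I), the inequality $\lambda_k\geq0$ in the original variables gives
\begin{equation}\label{cot}
c_k\geq\cot\vartheta_k>0.
\end{equation}

Suppose $c_\infty=-\infty$. Then $\nu\in\K$ by \eqref{cot}. By Lemma \ref{lower}, the functions $u_k-e_S\cdot x+\alpha c_k$ are nonnegative and harmonic in half balls exhausting $\R^n_+$. They vanish on $\Pi$. Hence $\na u_k=e_S+a_k(e_1+o(1))$ in $B_4^+$, with $a_k\geq0$. So $u_k$ decreases in the direction $\nu^k$ in $B_4^+$, and $x^k$ is not bad. Thus $c_\infty>-\infty$.

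Suppose $u_k(e_1)\to\infty$. Then $u_k/u_k(e_1)\to x_1$ by Lemma \ref{comp}. If $\bar x\notin P$, we use $(\sigma\bar x)_1>\bar x_1$. If $\bar x\in P$, we use $\nu_1<0$ and the $C^1$ convergence near $e_1$. In both cases $x^k$ is not bad for large $k$.

So $u_k$ subconverges to a minimizer $u$. It lies in $\G_0$ if $c_\infty=\infty$, and in a translate of $\G_\alpha$ otherwise. We have $\bar x\in\overline{\Om(u)}$. This is clear if $\bar x=0$ and $c_\infty\leq0$. In the other cases it follows from $u_k(x^k)>0$ and Proposition \ref{known} $\bf2^\circ$.

The conclusions of Lemma \ref{strict} must fail for $u$ at $\bar x$. Indeed, $u(\bar x)\geq u(\sigma\bar x)$ contradicts $\bf1^\circ$. If $\bf2^\circ$ held, smooth convergence would make $u_k$ nonincreasing in the direction $\nu^k$ near $\bar x$, and $x^k$ would not be bad.

Therefore $u\notin\G_0$, and $c_\infty$ is finite. For type (I), \eqref{cot} shows that $\vartheta_k$ stays away from $0$. So the limit mirror is admissible, and by Lemma \ref{strict} it has a bad point.
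\end{proof}

\subsection{Rotating the mirror about the edge}\label{rot}
Mirrors of type (I) have no bad points. To see this, consider the set of angles $\vartheta\in(0,\pi/2)$ for which a bad point occurs for some $\lambda\geq0$ and some $u\in\G_\alpha$. This set is open. If it were nonempty, it would contain its infimum by Lemma \ref{persist}, which is absurd.

\subsection{Moving the mirror off the edge}\label{off}
Fix $\nu\in\K$ with $\nu_3=\dots=\nu_n=0$. We claim that no mirror $(\nu,\lambda)$ has bad points. For $\lambda\geq0$ it is of type (I). All negative values of $\lambda$ are equivalent under dilation, so they cannot be reached by continuity. We take $\lambda=-1$ and compare energies.

\smallskip
{\bf Step 1: Bad points lie in a tube.} Apply Lemma \ref{persist} to any sequence of points $x^k$ which are bad for $u_k\in\G_\alpha$. The rescaled mirrors are $(\nu,-1/r_k)$. They converge, so $r_k\not\to0$. The limit has a bad point, so $r_k\not\to\infty$ by Section \ref{rot}. Hence, along a subsequence,
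\begin{equation}\label{tube}
\begin{gathered}
|x^k-\xi^k|\leq C,\qquad u_k(\xi^k+\cdot)\to u_\infty\in\G_\alpha,\\
\text{and the mirror $(\nu,-1)$ has a bad point for }u_\infty.
\end{gathered}
\end{equation}
In particular there is a half disc $T\subset\R^2_+$, independent of $u$, such that all bad points and their reflections lie in $T\times\R^{n-2}$.

\smallskip
{\bf Step 2: Polarization.} For $u\in\G_\alpha$ define, as in \cite{BS},
$$\tilde u=\min(u,u\circ\sigma)\ \text{ in }\Sigma,\qquad\tilde u=\max(u,u\circ\sigma)\ \text{ in }\sigma\Sigma,\qquad\tilde u=u\ \text{ elsewhere}.$$
By \eqref{wall} and $u\geq0$ we have $u\leq u\circ\sigma$ on $\partial\Sigma$. So $\tilde u$ is continuous, is of class $H^1$ on bounded sets, and equals $u$ on $\Pi$. Passing from $u$ to $\tilde u$ only exchanges the values at bad points with those at their reflections. Since $\sigma$ does not change $y$,
\begin{equation}\label{equal}
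J(\tilde u,T\times F)=J(u,T\times F)\qquad\text{for every bounded measurable }F\subset\R^{n-2}.
\end{equation}

We claim that there are $\delta>0$ and an integer $K$ with the following property. Let $u\in\G_\alpha$ have a bad point with projection $\xi\in\Pi_0$. Then there is a ball, compactly contained in $B_K^+(\xi)\cap\{\tilde u>0\}$, in which harmonic replacement lowers $J(\tilde u)$ by at least $\delta$.

If not, take $u_k$ violating this with $K=k$ and $\delta=1/k$, and let $u_\infty$ be as in \eqref{tube}. By Poincar\'e's inequality, $\tilde u_\infty$ is harmonic where it is positive. It agrees with $u_\infty$ outside the tube, and so on an open subset of the connected set $\Om(u_\infty)$. By analytic continuation the two functions agree in all of $\Om(u_\infty)$. Then $u_\infty$ has no bad point, contrary to \eqref{tube}.

\smallskip
{\bf Step 3: Counting.} Fix $u\in\G_\alpha$. Divide $\R^{n-2}$ into unit lattice cubes, and call a cube $q$ bad if $T\times q$ contains a bad point. For an integer $R$ let $N(R)$ be the number of bad cubes in $Q_R=[-R,R]^{n-2}$. By \eqref{tube} and Lemma \ref{comp}, the norms of $u$ and $\tilde u$ in $H^1(T\times q)$ are bounded uniformly over the bad cubes. Over the other cubes $\tilde u=u$.

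Let $\eta(y)$ be a cut-off which equals $1$ in $Q_R$ and vanishes outside $Q_{R+1}$, with $|\na\eta|\leq C$. By \eqref{equal}, the competitor $u+\eta(\tilde u-u)$ exceeds $u$ in energy by at most $C(N(R+1)-N(R))$.

This competitor equals $\tilde u$ over $Q_R$. Among the bad cubes of $Q_{R-K}$ we can select a fixed proportion with mutual distances greater than $2K$. For each of them we make the replacement of Step 2; the balls involved are disjoint. Since $u$ is a minimizer,
$$c\,\delta N(R-K)\leq C\big(N(R+1)-N(R)\big).$$
Thus $N(R+1)\geq(1+c')N(R-K)$ for all $R>K$, with $c'>0$. As $N(R)\leq(2R)^{n-2}$, this forces $N\equiv0$, and the claim is proved.

\subsection{Tilting the mirror}
Consider the set of $\nu\in\K$ for which a bad point occurs for some $\lambda$ and some $u\in\G_\alpha$. It is open. It is relatively closed by Lemma \ref{persist}, and it is not all of $\K$ by Section \ref{off}. Since $\K$ is connected, the set is empty.

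Given $\nu\in\K$, every point of $\R^n_+$ lies on some plane $\{x\cdot\nu=\lambda\}$. By Lemma \ref{strict} $\bf2^\circ$, all free boundary points are regular and $\partial_\nu u<0$ on $\Om(u)\cup\Gamma(u)$. Letting $\nu\to\pm e_j$ we obtain $\partial_ju=0$ for $j\geq3$.\qed

\section{Proof of Theorem C}

Let $u_k$ be minimizers as in the theorem, and let $x^k\in\Gamma(u_k)$ with $x^k\to0$. Let $z^k\in\partial D$ be nearest to $x^k$, and put $d_k=|x^k-z^k|$. By (P1) we have $h(z^k)\leq Cd_k$. So we may assume that $h(z^k)/d_k\to a\in[-\infty,\infty)$. Consider
$$v_k(x)=\frac{u_k(z^k+d_kx)}{d_k}.$$
The domains of the $v_k$ converge to $\R^n_+$ as in Lemma \ref{comp}, and the data converge to $(\alpha x_2+a)^+$ on $\Pi$. The free boundary points $(x^k-z^k)/d_k$ tend to $e_1$, so $v_k(e_1)$ is bounded. Hence a subsequence converges to a function $v$ with $e_1\in\Gamma(v)$, which lies in $\G_0$ or in a translate of $\G_\alpha$.

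By Lemma \ref{zero} or Theorem B, the point $e_1$ is regular and $\partial_\nu v(e_1)<0$ for all $\nu\in\K$. The convergence is therefore smooth near $e_1$. For large $k$ the point $x^k$ is regular, the curvatures there are $O(1/d_k)$, and $\partial_\nu u_k(x^k)<0$ for all $\nu\in E$. As the sequence was arbitrary, this proves $\bf1^\circ$ and the inequality in $\bf2^\circ$.

Now let $E$ be a small closed spherical cap in $\K$. Near the origin, a line with direction in $-E$ can cross $\partial D$ only into $D$, and it can cross $\Gamma(u)$ only into $\Om(u)$. So once it is in $\Om(u)$ it stays there. Since $0\in\partial\Om(u)$, the set $\Om(u)$ is the region above a Lipschitz graph near $0$.

For the last assertion, suppose that singular points of minimizers $u_k$ converge to $z\in\partial D$. The case $h(z)>0$ is excluded by Lemma \ref{pos}, and the case $h(z)=0$ by $\bf1^\circ$. If $h(z)<0$, the argument above applies with $v\in\G_0$.\qed

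\section{Proof of Theorem D}

Here we show that, up to dilation, there are at most two solutions besides $v_S$ and $v_L$, and that they behave as stated. Their existence is proved in Section 9; for $U_-$ compare \cite[Theorem E]{KS}. By Theorem B we may take $n=2$.

\subsection{The hodograph variable}
By Theorem B, $\Om=\Om(u)$ is the region above a Lipschitz graph in a suitable direction, and $\partial_2u\geq0$. So $\partial\Om$ consists of a half line $\Pi\cap\{x_2\geq-b\}$, with $b\geq0$, and of the curve $\Gamma(u)$. Here $b<\infty$, because no positive harmonic function in $\R^2_+$ has boundary values $\alpha x_2^+$.

Put $z=x_2+ix_1$ and $\beta=\arccos\alpha$. The function $\zeta=\partial_2u-i\partial_1u$ is holomorphic in $\Om$. It equals $e^{i\beta}$ for $v_S$ and $e^{-i\beta}$ for $v_L$, and these are its only possible constant values. Assume that $\zeta$ is not constant. By Theorem B and the open mapping theorem,
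\begin{equation}\label{sector}
-\pi/2<\arg\zeta<\beta\qquad\text{in }\Om.
\end{equation}
We have $\Re\zeta=\alpha$ on $\Pi\cap\{x_2>0\}$, and $|\zeta|=1$ on $\Gamma(u)$. On the first set $\Im\zeta<\sin\beta$, by Hopf's lemma for $u-v_S$. On the second $\zeta\neq e^{i\beta}$, by Hopf's lemma for the positive Jacobi field $-\Im(e^{-i\beta}\zeta)$.

Let $z(s)$ map the upper half plane conformally onto $\Om$, with $z(0)=0$ and $z(\infty)=\infty$. The function $\zeta(s)$ determines $u$ up to dilation. Indeed, $\arg z'(s)$ is a bounded harmonic function, since $\Om$ is a Lipschitz epigraph. Its boundary values are $0$ on $\Pi$ and $-\arg\zeta-\pi/2$ on $\Gamma(u)$. So $z(s)$ is determined up to a positive factor.

Consider
$$M=\frac{\zeta-e^{-i\beta}}{e^{i\beta}-\zeta},\qquad F(s)=s^{\beta/\pi}M(s).$$
The boundary conditions say that $M\in(-1,\infty)$ for $s>0$, and that $e^{i\beta}M\in(-1,\infty)$ on $\Gamma(u)$. So on both sets
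\begin{equation}\label{real}
F\text{ is real and }F>-|s|^{\beta/\pi}.
\end{equation}
By \eqref{sector} the values of $M$ lie in a half plane. Hence $|M|\leq C(1+|s|^2)/\Im s$. By Schwarz reflection $F$ is holomorphic for large $|s|$, and this bound shows that it has at most a simple pole at infinity. A simple pole would violate \eqref{real} on one of the two half axes. So $F$ is bounded near infinity, and $\zeta\to e^{-i\beta}$ there. Thus $u$ is asymptotic to $v_L$.

\subsection{The two cases}
{\bf Case 1:} $b=0$. Then $F$ is holomorphic in $\mathbb C\setminus\{0\}$, and the bound on $M$ makes the singularity at $0$ removable. So $F$ is a constant, which is positive by \eqref{real}. After a dilation of $s$ we have $M=s^{-\beta/\pi}$. This determines $u$ up to dilation. Here $\zeta$ is bounded and tends to $e^{i\beta}$ at the origin. This is the solution $U_-$.

\smallskip
{\bf Case 2:} $b>0$. The origin is wet, and $\zeta\to\infty$ there. On $\Pi\cap\{-b\leq x_2<0\}$ we have $\zeta\in-i[1,\infty)$, and $\zeta=-i$ at the end point, by Proposition \ref{known} $\bf6^\circ$. So $\zeta$ is continuous from $\overline\Om\cup\{\infty\}$ to the Riemann sphere. Consider the circular triangle
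$$\Delta=\{0<\Re\zeta<\alpha,\ \Im\zeta<0,\ |\zeta|>1\}.$$
The image of the boundary consists of $\partial\Delta$ and possibly two slits. The slits start at $e^{-i\beta}$, run along $\{\Re\zeta=\alpha\}$ and along the unit circle, and stop short of $e^{i\beta}$. The boundary curve has winding number $\pm1$ about $\Delta$, relative to the connected exterior region. By \eqref{sector}, $\zeta$ omits some exterior values. The argument principle then shows that $\zeta$ maps $\Om$ conformally onto $\Delta$.

After a dilation of $s$, the three vertices correspond to $s=-1,0,\infty$. This determines $\zeta(s)$, and hence $u$ up to dilation. This is the solution $U_+$. Note that $\partial_1U_+>\alpha\gamma$ in $\Om$, and that the normal of $\Gamma(U_+)$ is not constant.\qed

\section{Proof of Theorem E}

It suffices to take $n=3$. We construct one minimizer whose edge contains points of two kinds. The transitions between them produce $U_+$, $U_-$ and the required example.

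\subsection{Stability of the small solution}
Fix a unit vector $p\in\Om(v_S)$ and a number $a$ with $v_S(p)<a<v_L(p)$. For $\xi\in\Pi_0$ put $q(\xi,r)=u(\xi+rp)/r$.

There is $R_0>1$ such that every minimizer in $B^+_{2R_0}$ with data $\alpha x_2^+$ on $\Pi$ satisfies
$$q(0,\cdot)\leq a\ \text{ on }[1,R_0]\quad\Longrightarrow\quad q(0,1)<a.$$
Otherwise Lemma \ref{comp} gives $u\in\G_\alpha$ with $u(p)=a$ and $u(rp)\leq ar$ for all $r\geq1$. This $u$ is not $v_S$ and is not asymptotic to $v_L$, contrary to Section 8.

Call $\xi$ \emph{dry} if $q(\xi,r)<a$ for all small $r$. Suppose that $u$ is a minimizer in $B^+_{2R_0\rho}(\xi)$ with these data, and that $q(\xi,\cdot)<a$ on $[\rho,R_0\rho]$. Then the implication above prevents $q$ from reaching $a$ at a smaller radius, so $\xi$ is dry. Hence the dry points form an open set. The wet points also form an open set, and the two sets are disjoint by \eqref{log}.

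\subsection{A minimizer with wet and dry points}
Let $D=T\times(-L,L)$, where $T$ is the unit half disc and $L\geq4$. Fix a smooth function $t(x_3)$ which equals $A$ for $|x_3|\leq1$ and $-\alpha\gamma$ for $|x_3|\geq2$. Let $u$ minimize $J$ in $D$ with the boundary values of
$$g=(\alpha x_2+t(x_3)x_1)^+.$$

If $A$ is large, Lemma \ref{pos} shows that $u$ is harmonic in a fixed neighborhood in $D$ of the boundary point $e_1$. Hence $u\geq cA$ at a fixed interior point. By Proposition \ref{known} $\bf1^\circ$ and (P2), the origin is wet. We fix such an $A$, independently of $L$.

For any $v\geq0$ we have
$$|\na v|^2+\chi_{\{v>0\}}=|\na v-e_S|^2\chi_{\{v>0\}}+2e_S\cdot\na v.$$
The integral of the last term depends only on the boundary values of $v$. So $J(u)\leq J(g)$ gives
$$\int_{\Om(u)}|\na u-e_S|^2\leq\int_{\Om(g)}|\na g-e_S|^2\leq C,$$
with $C$ independent of $L$. There is therefore a half ball $B_1^+(\xi_L)\subset D$, $\xi_L\in\Pi_0$, which carries at most $C/L$ of the first integral.

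The functions $u(\xi_L+\cdot)$ are uniformly bounded. As in Lemma \ref{comp}, they subconverge locally uniformly in $B_1^+$, up to $\Pi$, as $L\to\infty$. The limit has gradient $e_S$ where it is positive, so it equals $v_S$ in $\Om(v_S)\cap B_1$. Hence $\xi_L$ is dry for some large $L$, which we now fix.

\subsection{The transitions}
On the segment $\Pi_0\cap\{|x_3|<L\}$ both the dry set and the wet set have a relative boundary point.

Let $\xi$ be a boundary point of the dry set. It is not dry, so $q(\xi,\rho_j)\geq a$ for some $\rho_j\to0$. Choose dry points $\xi^j\to\xi$ with $q(\xi^j,\rho_j)>a-1/j$. Then there are $r_j\leq\rho_j$ with $q(\xi^j,r_j)\to a$. The functions $u(\xi^j+r_jx)/r_j$ subconverge to a global solution whose value at $p$ is $a$. It is not $v_S$ or $v_L$. Nor is it of the type $U_+$, since such a solution exceeds $v_L$ at $p$. So $U_-$ exists.

Now let $\xi$ be a boundary point of the wet set. It is not wet, so $u(\xi+re_1)<K_1r$ for all small $r$, by (P2). By continuity and \eqref{log} there are wet points $\xi^j\to\xi$ and radii $r_j\to0$ with $u(\xi^j+r_je_1)=K_1r_j$. The functions $u(\xi^j+r_jx)/r_j$ subconverge to a global solution, for which the origin is wet by (P2). So $U_+$ exists, and the proof of Theorem D is complete.

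The last convergence is smooth near each point of $\Gamma(U_+)$. Hence every normal of $\Gamma(U_+)$ is a limit of normals of $\Gamma(u)$ at points tending to $\xi$. The normal of $\Gamma(u)$ therefore has no limit at $\xi$. A translation and a dilation of $u$ give Theorem E.\qed

\end{document}
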